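\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bu}{\mathbf{u}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A converse of Pohozaev's theorem for critical Schr\"odinger systems on solids of revolution in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Schr\"odinger system with pure critical exponent
\[
-\Delta u_i=\Big(\sum_{j=1}^d u_j^2\Big)^2u_i\ \text{ in }\Omega,\qquad u_i\in H_0^1(\Omega),\quad i=1,\dots,d,
\]
where $d\ge2$ and $\Omega\subset\R^3$ is a smooth bounded solid of revolution. Pohozaev's identity excludes nonzero solutions when some conformal Killing field points out of $\Omega$. We prove that there is no other obstruction: in every remaining solid of revolution the system has infinitely many solutions, with unbounded energy. The domain may be contractible, and no part of it has to be thin. The solutions have large angular momentum and concentrate on finitely many circles. These circles correspond to the nodes of a stressed network in the hyperbolic plane, which we construct from the failure of Pohozaev's condition.
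\end{abstract}

\section{Introduction}

Consider the system of $d\geq 2$ equations
\begin{equation}\label{S}
\begin{cases}
-\Delta u_i=|\bu|^4u_i\quad\text{in }\Omega,\\
u_i\in H_0^1(\Omega),\quad i=1,\dots,d,
\end{cases}
\end{equation}
where $\Omega\subset\R^3$ is a smooth bounded domain, $\bu=(u_1,\dots,u_d)$ and $|\bu|^2=\sum_ju_j^2$. For $d=2$, it says that $\Psi=u_1+\imath u_2$ is a steady state of the energy-critical Schr\"odinger equation
\[
\imath\partial_t\Psi+\Delta\Psi+|\Psi|^4\Psi=0 .
\]
See \cite{DH} for this coupling with general $d$. The solutions of \eqref{S} are the critical points of
\[
J(\bu)=\frac12\int_\Omega|\nabla\bu|^2-\frac16\int_\Omega|\bu|^6 ,
\]
and they satisfy $J(\bu)=\frac13\int_\Omega|\nabla \bu|^2$.

A solution is called \emph{nontrivial} if none of its components vanishes identically. It is called \emph{synchronized} if $\bu=u\,\mathbf e$ for a constant unit vector $\mathbf e$. In that case $u$ solves the single equation
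\begin{equation}\label{scalar}
-\Delta u=u^5,\qquad u\in H_0^1(\Omega).
\end{equation}

It is an old problem to decide for which domains such critical problems can be solved; see the survey of Brezis \cite{Br}. Pohozaev \cite{Po} proved that \eqref{scalar} has only the zero solution in a star-shaped domain. His argument applies to \eqref{S} as well. It also works with the field $x$ replaced by any conformal Killing field
\[
X(x)=a+Ax+\lambda x+2(b\cdot x)x-|x|^2b,\qquad a,b\in\R^3,\ \lambda\in\R,\ A^T=-A;
\]
see Reichel \cite{Re}. Accordingly, we call $\Omega$ \emph{conformally star-shaped} if there is such a field with
\begin{equation}\label{css}
X\cdot\nu\ge0\quad\text{and}\quad X\cdot\nu\not\equiv0\qquad\text{on }\partial\Omega,
\end{equation}
where $\nu$ is the outer normal. Further nonexistence results, for positive solutions, are in \cite{CCL,Da2}.

On the side of existence, Kazdan and Warner \cite{KW} treated annuli and Coron \cite{Co} treated domains with a small hole. Bahri and Coron \cite{BC} then found a positive solution of \eqref{scalar} in every noncontractible smooth bounded domain of $\R^3$. Dancer \cite{Da1}, Ding \cite{Di} and Passaseo \cite{Pa} showed that some contractible domains carry solutions too. Their examples come from noncontractible domains through a modification of small capacity, such as drilling a thin channel. For weakly coupled critical systems in symmetric domains, see Clapp and Faya \cite{CF}.

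These results leave a wide gap. They do not cover a general contractible domain for which \eqref{css} fails, and we know of no published result showing that the failure of \eqref{css} suffices for existence. In this paper we close the gap for system \eqref{S} under the assumption
\begin{equation}\label{A}
\Omega\subset\R^3\text{ is smooth, bounded, connected and invariant under rotations about the $x_3$-axis.}
\end{equation}

\subsection{Main results}

Our first result characterizes the solids of revolution in which \eqref{S} can be solved.

\begin{theorem}\label{T1}
Assume \eqref{A} and let $d\ge2$. The following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $\Omega$ is not conformally star-shaped.
\item[\rm(ii)] System \eqref{S} has a solution $\bu\ne\mathbf 0$.
\item[\rm(iii)] System \eqref{S} has a sequence of nontrivial, nonsynchronized solutions $\bu_m$ with $J(\bu_m)\to\infty$.
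\end{itemize}
\end{theorem}

With one more symmetry, this is the converse of Pohozaev's theorem in its original form.

\begin{corollary}\label{C1}
Assume \eqref{A}, let $d\ge2$, and let $\Omega$ be symmetric about the plane $x_3=0$. If $x\cdot\nu\ge0$ on $\partial\Omega$, then \eqref{S} has only the zero solution. If $x\cdot\nu<0$ at some point of $\partial\Omega$, then \eqref{S} has infinitely many nontrivial solutions.
\end{corollary}

\begin{remark}
Take a smooth dumbbell $\{x_1^2+x_2^2<f(x_3)^2,\ |x_3|<1\}$ with $f>0$ even. By Corollary \ref{C1}, it carries a nonzero solution exactly when $tf'(t)>f(t)$ for some $t$. In particular, there are solutions in domains which are arbitrarily close in $C^\infty$ to a weakly star-shaped one.
\end{remark}

If $\overline\Omega$ avoids the axis, the symmetry restores compactness and existence is easy. The substance of Theorem \ref{T1} is the other case, which contains all contractible domains. Let $(\rho,\theta,z)$ be cylindrical coordinates. Let $\Hy=\{(\rho,z):\rho>0\}$ carry the hyperbolic metric $\rho^{-2}(d\rho^2+dz^2)$, and let $D\subset\Hy$ be the meridian section of $\Omega$. Finally, let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^5$ in $H^1(\R^2)$.

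\begin{theorem}\label{T2}
Assume \eqref{A}. Suppose that $\overline\Omega$ meets the axis and that $\Omega$ is not conformally star-shaped. Then there are distinct points $\xi_1,\dots,\xi_k\in D$ and signs $s_1,\dots,s_k$ with the following property. For every large integer $m$, system \eqref{S} with $d=2$ has a solution $\bu_m=(u_1,u_2)$ of the form
\begin{equation}\label{ansatz}
u_1+\imath u_2=\rho^{-1/2}\,v_m(\rho,z)\,e^{\imath m\theta},\qquad v_m\text{ real}.
\end{equation}
Moreover, with $\kappa=(m^2-\frac14)^{1/2}$ and suitable points $\xi_{i,m}\to\xi_i$,
\[
\sup_D\Big|\kappa^{-1/2}v_m-\sum_{i=1}^ks_i\,Q\big(\kappa\dist(\cdot,\xi_{i,m})\big)\Big|\to0,
\qquad \frac{J(\bu_m)}{m}\to\frac{2\pi k}3\int_{\R^2}Q^6 .
\]
\end{theorem}

\begin{remark}
The form \eqref{ansatz} needs both the rotational symmetry and two components. We do not prove the corresponding statement for the single equation \eqref{scalar}, or for domains without symmetry. The components of our solutions change sign.
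\end{remark}

The substitution \eqref{ansatz} turns \eqref{S} into a subcritical, singularly perturbed equation on $D$. This link between cylindrical symmetry and hyperbolic space is well known; see \cite{MS}. The domain $D$ is unbounded and its boundary repels a spike, as in \cite{NW}, so a single spike may escape to infinity. We therefore use many spikes, arranged in a frame that is wedged against $\partial D$.

The idea of placing spikes of both signs along a balanced network is due to Musso, Pacard and Wei \cite{MPW} and to Ao, Musso, Pacard and Wei \cite{AMPW}, who work in the whole Euclidean space. The latter paper also replaces vertices by small subnetworks. There, the nondegeneracy of the network is a hypothesis, which is checked on examples. Our main task is to produce a nondegenerate network in an arbitrary $D$, knowing only that \eqref{css} fails (see Proposition \ref{P}). A triangulated frame is rigid, but its angles are too small for the spikes to fit. We open these angles by splitting the nodes, and we show that nondegeneracy holds for generic lengths of the new bars (see Lemma \ref{split}).

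\subsection{Structure of the paper}

Section \ref{sec2} contains the nonexistence result and the passage to the hyperbolic plane. In Section \ref{sec3} we construct the network. In Section \ref{sec4} we place spikes at its nodes: subsection \ref{sec41} gives the finite-dimensional reduction, subsection \ref{sec42} estimates the forces, and subsection \ref{sec43} completes the proofs.

\subsection{Further notations}

\begin{itemize}
\item Distances, gradients and normals in $\Hy$ are hyperbolic. The boundary $\partial D$ is taken in $\Hy$, and $\delta(y)=\dist(y,\partial D)$. The set $D$ is connected, because removing the axis does not disconnect $\Omega$.
\item $\mathfrak g$ is the space of Killing fields of $\Hy$. It is spanned by $\partial_z$, $\rho\partial_\rho+z\partial_z$ and $2z\rho\,\partial_\rho+(z^2-\rho^2)\partial_z$. In $\R^3$ these are the conformal Killing fields $e_3$, $x$ and $2x_3x-|x|^2e_3$. The tangential component of a Killing field is constant along each geodesic.
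\item $C$ and $c_0$ denote positive constants whose values may change.
\end{itemize}

\section{Nonexistence and reduction to the hyperbolic plane}\label{sec2}

\subsection{The conformally star-shaped case}

The following lemma is known. We include its short proof.

\begin{lemma}\label{poh}
If $\Omega$ is conformally star-shaped, then \eqref{S} has only the zero solution.
\end{lemma}

\begin{proof}
Each component solves $-\Delta u_i=Vu_i$ with $V=|\bu|^4\in L^{3/2}$. By \cite{BK} and elliptic regularity, $\bu$ is smooth in $\overline\Omega$. Let $X$ satisfy \eqref{css}. The function $\sigma=\frac13\operatorname{div}X$ is affine, and the symmetric part of $DX$ is $\sigma I$. It follows that
\[
\sum_i\Big(X\cdot\nabla u_i+\frac\sigma2u_i\Big)\nabla u_i-\Big(\frac12|\nabla\bu|^2-\frac16|\bu|^6\Big)X-\frac14|\bu|^2\nabla\sigma
\]
is divergence free. Integration gives $\int_{\partial\Omega}|\partial_\nu\bu|^2\,X\cdot\nu=0$. Hence $\bu$ and $\partial_\nu\bu$ vanish on an open piece of $\partial\Omega$. Extend $\bu$ by zero across this piece. Unique continuation then gives $\bu=\mathbf0$.
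\end{proof}

\subsection{The equation on the meridian section}

For an integer $m\ge1$ and $\kappa^2=m^2-\frac14$, consider
\begin{equation}\label{H}
-\Delta_{\Hy}v+\kappa^2v=v^5,\qquad v\in H_0^1(D).
\end{equation}

\begin{lemma}\label{lift}
If $v$ solves \eqref{H}, then $u_1+\imath u_2=\rho^{-1/2}ve^{\imath m\theta}$ defines a solution of \eqref{S} with $d=2$, and
\begin{equation}\label{en}
\int_\Omega|\nabla\bu|^2=2\pi\int_D\big(|\nabla v|^2+\kappa^2v^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $\Delta_\Hy=\rho^2(\partial_\rho^2+\partial_z^2)$, we have
\[
-\Delta\big(\rho^{-1/2}ve^{\imath m\theta}\big)=\rho^{-5/2}\big(-\Delta_\Hy v+\kappa^2v\big)e^{\imath m\theta}.
\]
This gives \eqref{en} for $v\in C_c^\infty(D)$. By density, \eqref{en} holds for all $v\in H_0^1(D)$, and $u_1,u_2\in H_0^1(\Omega)$. If $v$ solves \eqref{H}, then $\bu$ solves the system away from the axis. The axis has zero capacity, so $\bu$ is a weak solution in $\Omega$.
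\end{proof}

The next lemma is the only place where we use the failure of \eqref{css}. It gives finitely many normal forces on $\partial D$ which are in equilibrium.

\begin{lemma}\label{farkas}
Under the assumptions of Theorem \ref{T2}, there are distinct points $z_1,\dots,z_q\in\partial D$ and numbers $\alpha_l>0$ such that the linear forms $L_l(X)=\langle X,\nu\rangle(z_l)$ span $\mathfrak g^*$ and satisfy $\sum_l\alpha_lL_l=0$.
\end{lemma}

\begin{proof}
We first show that no $X\in\mathfrak g\setminus\{0\}$ is tangent to all of $\partial D$. At a point of $\partial\Omega$ on the axis, the tangent plane is horizontal. So the axis enters $\Omega$, and it meets $\partial\Omega$ in at least two points. On the axis $X$ is vertical, so a tangent field $X$ vanishes at these two points. Its orbits in $\Hy$ are then the circular arcs joining them, and $\partial D$ is a union of such arcs. Each arc in $\partial D$ must meet the axis orthogonally. Thus $\partial D$ is a half circle and $\Omega$ is a ball, which is excluded.

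Since \eqref{css} fails, every $X\in\mathfrak g\setminus\{0\}$ therefore has $\langle X,\nu\rangle<0$ somewhere on $\partial D$. The unit sphere of $\mathfrak g$ is compact, so there are $z_1,\dots,z_q$ with $\min_lL_l(X)<0$ for all $X\neq0$. By the separation theorem, the convex cone generated by the $L_l$ is all of $\mathfrak g^*$. Write $-\sum_lL_l=\sum_l\alpha_l'L_l$ with $\alpha_l'\ge0$, and take $\alpha_l=1+\alpha_l'$.
\end{proof}

\section{A balanced network in the meridian section}\label{sec3}

Throughout this section the assumptions of Theorem \ref{T2} hold.

\subsection{Preliminary results}

Fix $\ell>0$ so small that the discs $B(z_l,4\ell)$ are disjoint and the set $\mathcal U=D\cap\bigcup_lB(z_l,2\ell)$ has the following properties: each of its points has a unique nearest point on $\partial D$, the function $\delta$ is smooth on it, and
\begin{equation}\label{hess}
|\nabla^2\delta|\le\frac1{4\ell}\quad\text{in }\mathcal U .
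\end{equation}

A \emph{network} consists of distinct \emph{nodes} $\xi=(\xi_1,\dots,\xi_k)\in D^k$ and finitely many \emph{members} $c$, each with a length function $g_c$. There are two kinds of members.
\begin{itemize}
\item A \emph{bar} is a geodesic segment in $D$ joining two nodes $\xi_i,\xi_j$. For it, $g_c(\xi)=\dist(\xi_i,\xi_j)$.
\item A \emph{strut} is the segment from a node $\xi_i$ to its nearest point on $\partial D$. It must lie in $\mathcal U$, apart from that point. For it, $g_c(\xi)=\delta(\xi_i)$.
\end{itemize}
A \emph{stress} is a vector $\omega=(\omega_c)$ with $\sum_c\omega_c\nabla g_c(\xi)=0$. We regard $\nabla g_c$ as a vector of $\R^{2k}$ by means of a fixed smooth orthonormal frame on $\Hy$. A network with a stress $\omega$ is called \emph{regular} if the following two conditions hold.
\begin{itemize}
\item[(R1)] $\omega_c\ne0$ for every bar, $\omega_c>0$ for every strut, and $\sum_c\omega_cg_c(\xi)\ne0$.
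\item[(R2)] The Hessian of $(\xi',\omega')\mapsto\sum_c\omega_c'\big(g_c(\xi')-g_c(\xi)\big)$ at its critical point $(\xi,\omega)$ has kernel $\R(0,\omega)$.
\end{itemize}
The kernel in (R2) consists of the pairs $(\dot\xi,\dot\omega)$ with
\[
\nabla g_c\cdot\dot\xi=0\ \text{ for all }c,\qquad \sum_c\dot\omega_c\nabla g_c+\sum_c\omega_c\nabla^2g_c\,\dot\xi=0 .
\]
It always contains $(0,\omega)$. Hence regularity persists under small perturbations of a stressed network.

\begin{lemma}\label{inv}
Let $(\xi,\omega)$ be regular and put $\ell_c=g_c(\xi)$. Then the map
\begin{equation}\label{F}
\mathcal F(\xi',\omega',\tau)=\Big(\sum_c\omega_c'\nabla g_c(\xi'),\ \big(g_c(\xi')-\tau\ell_c\big)_c,\ (\omega'-\omega)\cdot\omega\Big)
\end{equation}
vanishes at $(\xi,\omega,1)$ and has an invertible derivative there.
\end{lemma}

\begin{proof}
The derivative is a square matrix. Let $(\dot\xi,\dot\omega,\dot\tau)$ be in its kernel. Then $\nabla g_c\cdot\dot\xi=\dot\tau\ell_c$. Multiplying by $\omega_c$ and summing gives $\dot\tau\sum_c\omega_c\ell_c=0$, so $\dot\tau=0$ by (R1). By (R2), $(\dot\xi,\dot\omega)$ is a multiple of $(0,\omega)$. The last component of $\mathcal F$ shows that this multiple is zero.
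\end{proof}

The aim of this section is the following proposition.

\begin{proposition}\label{P}
There are $r>0$, a regular network $(\xi,\omega)$ and signs $s_1,\dots,s_k$ such that:
\begin{itemize}
\item[\rm(a)] all bars have length $2r$, and nodes not joined by a bar are at distance greater than $2r$;
\item[\rm(b)] all struts have length $r$ and end at distinct points of $\partial D$, and $\delta(\xi_i)>r$ at nodes without a strut;
\item[\rm(c)] $s_is_j=-\operatorname{sign}\omega_c$ whenever the bar $c$ joins $\xi_i$ and $\xi_j$.
\end{itemize}
\end{proposition}

\subsection{A triangulated ring}

Let $y_l$ be the point at distance $\ell$ from $z_l$ along the inner normal. Choose a smooth closed topological disc in $D$ which meets each segment $[z_l,y_l]$ only at $y_l$, and does so orthogonally. To obtain it, push thin fingers out of a small disc towards the points $y_l$, one after another. This is possible because removing the segments and a closed disc disjoint from them leaves $D$ connected. Let $\gamma$ be the boundary of the disc, parametrized by arc length, with unit tangent $T$ and inner unit normal $N$.

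For small $h>0$, choose consecutive points $p_0,p_2,\dots,p_{2n-2}$ on $\gamma$ which include all the $y_l$ and cut $\gamma$ into arcs of length between $h/20$ and $h/10$. Indices are taken modulo $2n$. Let $p_{2j+1}$ be the point at distance $h$, in the direction $N$, from the midpoint of the arc between $p_{2j}$ and $p_{2j+2}$.

The \emph{ring} is the network with nodes $p=(p_a)$, with the \emph{chords} $[p_a,p_{a+2}]$ and the \emph{diagonals} $[p_a,p_{a+1}]$ as bars, and with a strut at each $y_l$. For small $h$, the triangles $p_ap_{a+1}p_{a+2}$ form an embedded annulus. Up to errors $o(1)$ as $h\to0$, the members leave a node in the following directions.
\begin{itemize}
\item The two chords leave in the directions $-T$ and $T$.
\item The two diagonals leave on the same side of the chords. One is tilted backwards from the normal and the other forwards, by angles between $\arctan\frac1{40}$ and $\arctan\frac1{20}$.
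\item The strut, if there is one, leaves along the normal on the other side.
\end{itemize}

\begin{lemma}\label{ring}
For small $h$, the ring has the following properties.
\begin{itemize}
\item[\rm(i)] If $\nabla g_c(p)\cdot\dot p=0$ for all members $c$, then $\dot p=0$.
\item[\rm(ii)] There is a stress $\omega$ satisfying {\rm(R1)} such that $|\omega_c|\ge\frac1{2h}$ on the chords and $\omega_c=o(1/h)$ on all other members, uniformly as $h\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $\nabla g_c\cdot\dot p=0$ for all bars. On the vertices of each triangle, $\dot p$ agrees with a Killing field. Consecutive triangles share two vertices, so all these fields are one field $X$. For the strut at $y_l$ we then have $\nabla g_c\cdot\dot p=-L_l(X)$. If these numbers vanish too, then $X=0$ by Lemma \ref{farkas}.

(ii) We use Maxwell's construction of stresses from piecewise linear functions \cite{Ma}. Let $\mathcal A$ be the space of restrictions of linear forms to the hyperboloid model of $\Hy$. Its elements satisfy $\Delta_\Hy\psi=2\psi$. They can be prescribed freely at the vertices of a triangle, and they are nonnegative on the triangle if they are nonnegative at its vertices. An element which vanishes on a geodesic has constant normal derivative along it.

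Given $\psi_0\in\mathcal A$, define a continuous function $\psi$ on $\Hy$ as follows. It equals $\psi_0$ in the region enclosed by the annulus, it vanishes in the exterior region, and it belongs to $\mathcal A$ on each triangle. For a bar $c$, let $\omega_c[\psi_0]$ be the sum of the derivatives of $\psi$ along the two unit normals pointing away from $c$. For a strut, let $\omega_c[\psi_0]=0$. The jumps of $\nabla\psi$ around a node add up to zero. Rotating this relation by $\pi/2$ shows that $\omega[\psi_0]$ is a stress. Moreover, the distribution $\Delta_\Hy\psi-2\psi$ is the measure with density $\omega_c[\psi_0]$ on each bar $c$. Since $\psi$ has compact support,
\begin{equation}\label{virial}
\sum_c\omega_c[\psi_0]\,g_c(p)=-2\int_\Hy\psi .
\end{equation}

Take $\psi_0=\cosh\dist(\cdot,o)\ge1$ for a fixed point $o$. Then $\psi\geq0$, so the sum \eqref{virial} is negative. After magnification by $1/h$, the triangles are uniformly nondegenerate and almost Euclidean. Hence $\nabla\psi=h^{-1}\psi_0\,(N+o(1))$ on each of them. Thus $\omega_c[\psi_0]=\pm h^{-1}(\psi_0+o(1))$ on the chords, and $\omega_c[\psi_0]=o(1/h)$ on the diagonals.

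It remains to make the stress positive on the struts and nonzero on the diagonals. Let $c_l$ be the strut at $y_l$. By Lemma \ref{farkas}, $\sum_l\alpha_l\nabla g_{c_l}$ is orthogonal to all motions given by Killing fields. By the proof of (i), it is therefore a combination of the gradients of the bars. So some stress equals $\alpha_l$ on $c_l$ for all $l$. Add a small positive multiple of it to $\omega[\psi_0]$.

Next, each diagonal lies in two triangles. One has a single inner vertex $p'$, and the other has two inner vertices $p',p''$. Choose $\psi_1\in\mathcal A$ with $\psi_1(p')=0\ne\psi_1(p'')$. Then $\omega[\psi_1]$ is nonzero on this diagonal. Hence adding $\omega[\psi_2]$ for a small generic $\psi_2\in\mathcal A$ gives the required stress.
\end{proof}

\subsection{Splitting the nodes}

\begin{lemma}\label{split}
There is a regular network whose members meet only at common end nodes, and do so at angles greater than $\pi/3$.
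\end{lemma}

\begin{proof}
Take the ring and the stress $\omega$ of Lemma \ref{ring}, with $h$ small and fixed. Let $\Sigma$ be the space of all stresses of the ring.

We replace each node $p_a$ by a short path starting at $p_a$. The first node of the path carries the backward chord and the backward diagonal. The last node carries the forward chord and the forward diagonal. If $p_a$ has a strut, the path also has a middle node, which carries the strut. So each path consists of one or two new bars. We index the new bars by $b$ and keep the letter $c$ for the old members.

The bar $b$ has length $\varepsilon\lambda_b$, with $\lambda_b>0$ to be chosen. It starts in the direction $e(\vartheta_b)$, the unit vector at angle $\vartheta_b$ in our frame. The lengths of the old members become functions $g_c^\varepsilon(p,\vartheta)$, which are smooth in $(p,\vartheta,\varepsilon)$ up to $\varepsilon=0$. We have
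\begin{equation}\label{exp}
\Lambda^\varepsilon(p,\vartheta,\omega'):=\sum_c\omega'_cg_c^\varepsilon(p,\vartheta)
=\sum_c\omega'_cg_c(p)+\varepsilon\sum_b\lambda_b\,F_b(p,\omega')\cdot e(\vartheta_b)+O(\varepsilon^2)
\end{equation}
in $C^2$. Here, if $b$ belongs to the path at $p_a$, then $F_b(p,\omega')=\sum\omega_c'\nabla_{p_a}g_c(p)$, summed over the old members attached to that path after $b$.

Write $F_b=F_b(p,\omega)$. By Lemma \ref{ring}(ii), the forward chord dominates this sum. So $F_b\neq0$, and there are a sign $\sigma_b$ and an angle $\vartheta_b^0$ such that $e(\vartheta^0_b)=\sigma_bF_b/|F_b|$ is close to $T$. Define linear forms
\[
f_b(\omega')=F_b(p,\omega')\cdot e'(\vartheta_b^0).
\]
Thus $f_b(\omega')=0$ exactly when $F_b(p,\omega')$ is a multiple of $F_b$.

\medskip
\noindent{\bf Step 1.} We claim that the $\lambda_b>0$ can be chosen so that the bilinear form
\[
B_\lambda=\sum_b\frac{\lambda_b\sigma_b}{|F_b|}\,f_b\otimes f_b
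\]
is nondegenerate on $\Sigma'=\Sigma\cap\omega^\perp$.

Let $\omega'\in\Sigma$ satisfy $f_b(\omega')=0$ for all $b$, so that $F_b(p,\omega')=\mu_bF_b$ for some numbers $\mu_b$. Fix a node of the ring. Let $b_1$ and $b_2$ be the first and last bars of its path, which may coincide. The gradients of the forward chord and diagonal are independent, so $\omega'=\mu_{b_2}\omega$ on these two members. By equilibrium at the node, $-F_{b_1}$ is the corresponding sum over the two backward members. So $\omega'=\mu_{b_1}\omega$ on those. If there is a strut $c$, then $F_{b_1}-F_{b_2}=\omega_c\nabla\delta$, and likewise for $\omega'$. This gives
\[
(\mu_{b_1}-\mu_{b_2})F_{b_2}=(\omega'_c-\mu_{b_1}\omega_c)\nabla\delta .
\]
The vectors $F_{b_2}$ and $\nabla\delta$ are independent, so both coefficients vanish.

Hence $\omega'_c/\omega_c$ is the same for all members at a node. The ring is connected, so $\omega'\in\R\omega$. It follows that $B_\lambda$ is positive definite on $\Sigma'$ for $\lambda_b=\sigma_b$. Therefore $\det B_\lambda$ is a nonzero polynomial in $\lambda$, and it cannot vanish on the whole positive orthant. We fix $\lambda$ as claimed.

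\medskip
\noindent{\bf Step 2.} We construct a stress on the new network.

Keep $p$ fixed and consider the equations
\[
\partial_p\Lambda^\varepsilon=0,\qquad\varepsilon^{-1}\partial_\vartheta\Lambda^\varepsilon=0
\]
for $(\omega',\vartheta)$. They are smooth up to $\varepsilon=0$, where $(\omega,\vartheta^0)$ solves them. There the derivative in $(\omega',\vartheta)$ is block triangular. Its first diagonal block is $\omega'\mapsto\sum_c\omega'_c\nabla g_c$, which is onto by Lemma \ref{ring}(i). Its second is the invertible matrix $\operatorname{diag}(-\lambda_b\sigma_b|F_b|)$. By the implicit function theorem, there are solutions $(\omega^\varepsilon,\vartheta^\varepsilon)\to(\omega,\vartheta^0)$.

For $\varepsilon>0$, the gradients of the lengths of the new bars are independent. The variables $(p,\vartheta)$ are coordinates on the manifold where these lengths equal $\varepsilon\lambda_b$. So Lagrange multipliers $\omega_b^\varepsilon$ complete $\omega^\varepsilon$ to a stress of the new network. Equilibrium at the ends of the paths gives $|\omega_b^\varepsilon|\to|F_b|\neq0$. Hence (R1) holds for small $\varepsilon$.

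\medskip
\noindent{\bf Step 3.} We claim that (R2) holds for small $\varepsilon$.

Otherwise, along a sequence $\varepsilon\to0$, there are nonzero kernel vectors whose part $\dot\omega=(\dot\omega_c)$ is orthogonal to $\omega$. Their displacements preserve the lengths of the new bars to first order, so they are given by some $(\dot p,\dot\vartheta)$. Restricting the kernel equations to the manifold of Step 2, we get
\begin{align}
\partial_pg_c^\varepsilon\,\dot p+\partial_\vartheta g_c^\varepsilon\,\dot\vartheta&=0\quad\text{for all }c,\label{k1}\\
\textstyle\sum_c\dot\omega_c\,\partial_pg_c^\varepsilon+\Lambda^\varepsilon_{pp}\,\dot p+\Lambda^\varepsilon_{p\vartheta}\,\dot\vartheta&=0,\label{k2}\\
\textstyle\sum_c\dot\omega_c\,\partial_\vartheta g_c^\varepsilon+\Lambda^\varepsilon_{\vartheta p}\,\dot p+\Lambda^\varepsilon_{\vartheta\vartheta}\,\dot\vartheta&=0.\label{k3}
\end{align}
Here $(\dot p,\dot\vartheta,\dot\omega)\ne0$, because the gradients of the new bars are independent. By \eqref{k1} and Lemma \ref{ring}(i), $|\dot p|\le C\varepsilon|\dot\vartheta|$. We may thus normalize $|\dot\vartheta|+|\dot\omega|=1$ and assume that $\dot\vartheta$, $\dot\omega$ and $\dot p/\varepsilon$ converge.

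We pass to the limit using \eqref{exp}, and keep the same letters. Equation \eqref{k2} gives $\dot\omega\in\Sigma'$. Equation \eqref{k3}, divided by $\varepsilon$, gives
\[
f_b(\dot\omega)=\sigma_b|F_b|\,\dot\vartheta_b .
\]
Divide \eqref{k1} by $\varepsilon$, multiply by $\omega'_c$ for any $\omega'\in\Sigma$, and sum over $c$. In the limit this gives $\sum_b\lambda_bf_b(\omega')\dot\vartheta_b=0$. Hence $B_\lambda(\dot\omega,\omega')=0$ for all $\omega'\in\Sigma'$. By Step 1, $\dot\omega=0$, and then $\dot\vartheta=0$. This contradicts the normalization.

\medskip
\noindent{\bf Step 4.} We check the geometry.

Three members meet at each new node. Two leave in directions close to $T$ and $-T$, and the third is within $5^\circ$ of a normal direction. So all angles exceed $\pi/3$. Away from the points $p_a$, the members remain disjoint for small $\varepsilon$. Near $p_a$, magnify by $1/\varepsilon$. The limit is a Euclidean path, almost parallel to $T$, with half-lines attached in pairwise different directions. The chords prolong the path at its two ends, the diagonals diverge on one side of it, and the strut lies on the other side. So there are no further intersections for small $\varepsilon$.
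\end{proof}

\subsection{Proof of Proposition \ref{P}}

Start from the network of Lemma \ref{split}. For small $r_0>0$ choose integers $n_c$ with $|n_cr_0-g_c(\xi)|\le4r_0$. Take $n_c$ divisible by $4$ for bars and odd for struts. Apply the implicit function theorem to \eqref{F}, with the numbers $\ell_c$ as parameters. By Lemma \ref{inv}, we get a stressed network with lengths $g_c=n_cr$, where $r=\tau r_0$. As $r_0\to0$, it converges to the original one and $\tau\to1$. So it keeps the properties in Lemma \ref{split}.

Insert new nodes which cut each bar into $n_c/2$ bars of length $2r$. Cut each strut into $(n_c-1)/2$ bars of length $2r$ and a final strut of length $r$. Give each piece the stress of the member that contains it. This is a stress, and it satisfies (R1).

\medskip
\noindent{\bf Step 1.} We verify (R2).

Describe the new nodes on a member $c$ by Fermi coordinates $(\zeta_j,\eta_j)$ along that member, which moves with the old nodes. Here $\zeta_j$ is arc length and $\eta_j$ is the normal distance. The two ends have coordinates $(0,0)$ and $(g_c,0)$. The $j$-th piece has length $\zeta_{j+1}-\zeta_j+O(|\eta|^2)$. The Hessian in $\eta$ of the total length of the pieces is
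\[
H_c(\eta)=\sum_j\frac{(\eta_j^2+\eta_{j+1}^2)\cosh2r-2\eta_j\eta_{j+1}}{\sinh2r}+\beta_c\,\eta_*^2 .
\]
The sum runs over the pieces which are bars, and $\eta_*$ is the coordinate of the last new node. If $c$ is a bar, then $\beta_c=0$. If $c$ is a strut, then $|\beta_c|\le1/(4\ell)$ by \eqref{hess}.

The sum is positive definite. For a strut with $n'$ such pieces, the Cauchy--Schwarz inequality shows that it is at least $\eta_*^2/(n'\sinh2r)\ge\eta_*^2/(3\ell)$. So $H_c$ is positive definite in both cases.

In the Hessian of (R2), the variables $\eta$ decouple from the others, with blocks $\omega_cH_c$. Hence a kernel vector has $\dot\eta=0$. The equations for the $\zeta_j$ say that $\dot\omega$ is the same on all pieces of a member. The length constraints give $\dot\zeta_j=0$ and $\nabla g_c\cdot\dot\xi=0$. What remains is the kernel equation of the undivided network. This proves (R2).

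\medskip
\noindent{\bf Step 2.} We verify (a), (b) and (c).

Nonconsecutive nodes on one old member are at distance at least $4r$. Nodes on disjoint old members are at a distance bounded below independently of $r$. Now take nodes on two old members with a common end, at distances $a_1,a_2\ge2r$ from that end. The curvature is negative and the angle exceeds $\pi/3$. So the square of their distance exceeds $a_1^2+a_2^2-a_1a_2\ge4r^2$. This gives (a).

Along an old strut, $\delta$ takes the values $r,3r,5r,\dots$ at the nodes. On the old bars, $\delta$ is bounded below independently of $r$. This gives (b).

Finally, put $s_i=1$ at all old nodes. Keep the sign constant along members with $\omega_c<0$, and let it alternate along members with $\omega_c>0$. This is consistent, because each old bar has an even number of pieces. This gives (c). \qed

\section{Existence of solutions}\label{sec4}

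Until the end of the proof of Theorem \ref{T2}, we keep its assumptions. Denote the network of Proposition \ref{P} by $(\xi^0,\omega^0)$. Put $\mu_c=1$ for bars and $\mu_c=2$ for struts, so that $\mu_cg_c(\xi^0)=2r$ for all $c$.

By (a) and (b), there are $\varsigma\in(0,\frac12)$ and a compact neighborhood $\mathcal O$ of $\xi^0$ on which the struts remain defined and
\begin{equation}\label{O}
\begin{aligned}
&|\mu_cg_c(\xi)-2r|\le\varsigma r/2&&\text{for all members }c,\\
&\dist(\xi_i,\xi_j)\ge(2+\varsigma)r&&\text{if $i\neq j$ are not joined by a bar},\\
&\dist(y,\xi_i)+\dist(y,\xi_j)\ge(2+\varsigma)r&&\text{for $y\in\partial D$, unless $i=j$ carries a strut}.
\end{aligned}
\end{equation}

We multiply the metric of $\Hy$ by $\kappa^2$ and divide $v$ by $\kappa^{1/2}$. Then \eqref{H} becomes
\begin{equation}\label{Hk}
-\Delta v+v=v^5,\qquad v\in H_0^1(D),
\end{equation}
in curvature $-\kappa^{-2}$. Derivatives, integrals and norms now refer to this metric, while $\dist$, $\delta$ and $g_c$ keep their meaning. We write
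\[
t_i=\kappa\dist(\cdot,\xi_i),\qquad R=\kappa r .
\]
The Sobolev inequalities and local elliptic estimates hold uniformly for $\kappa\geq1$. All estimates below are uniform in $\xi\in\mathcal O$, and $o(1)$ refers to $\kappa\to\infty$.

\subsection{The finite-dimensional reduction}\label{sec41}

We recall two facts about $Q$; see \cite{Kw} and \cite[Lemma 4.2]{NT}. First, $Q(t)$ and $-Q'(t)$ are comparable to $t^{-1/2}e^{-t}$ for $t\ge1$. Second, the kernel of $-\Delta+1-5Q^4$ in $H^1(\R^2)$ is spanned by $\partial_1Q$ and $\partial_2Q$.

Fix a smooth cutoff $\chi_0$ with values in $[0,1]$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. In the normal coordinates at $\xi_i$ given by our frame, set
\[
W=\sum_is_i\,\chi_0(t_i/R)\,Q(t_i),\qquad Z_{ia}=\chi_0(t_i)\,\partial_aQ\quad(a=1,2).
\]

\begin{lemma}\label{LS}
For large $\kappa$ and $\xi\in\mathcal O$, there are $v\in H_0^1(D)$ and numbers $\beta_{ia}$, depending continuously on $\xi$, such that
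\begin{equation}\label{proj}
-\Delta v+v=f:=v^5+\sum_{i,a}\beta_{ia}Z_{ia},\qquad\|v-W\|_{H^1}+\|v-W\|_{\infty}+|\beta|\le C\kappa^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
The radial Laplacian is $\partial_t^2+\kappa^{-1}\coth(t/\kappa)\,\partial_t$, and $0\le\kappa^{-1}\coth(t/\kappa)-1/t\le t/\kappa^2$. The summands of $W$ have disjoint supports in $D$. Hence $\|-\Delta W+W-W^5\|_{L^2}\le C\kappa^{-2}$.

Consider the linear problem for $(\phi,\beta)\in H_0^1(D)\times\R^{2k}$,
\[
-\Delta\phi+\phi-5W^4\phi-\sum\beta_{ia}Z_{ia}=\mathfrak h,\qquad\int\phi Z_{ia}=0\ \text{ for all }i,a .
\]
We claim that $\|\phi\|_{H^1}+|\beta|\le C\|\mathfrak h\|_{H^{-1}}$ for large $\kappa$. If not, there is a sequence $\kappa\to\infty$ with $\|\phi\|_{H^1}+|\beta|=1$ and $\mathfrak h\to0$. Testing with $\chi_0(t_i/R)\partial_aQ$ gives $\beta\to0$. Around each $\xi_i$, a weak limit of $\phi$ lies in the kernel of $-\Delta+1-5Q^4$ and is orthogonal to both functions $\chi_0\,\partial_aQ$. So it is zero, and $\int W^4\phi^2\to0$. Testing with $\phi$ now gives $\|\phi\|_{H^1}\to0$, a contradiction.

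Since $W$ has compact support, the linear problem is Fredholm of index zero. So it is uniquely solvable, and its solution operator is continuous in $\xi$. The contraction principle gives $v=W+\phi$ and $\beta$, continuous in $\xi$, with $\|\phi\|_{H^1}+|\beta|\le C\kappa^{-2}$. Then $\|-\Delta\phi+\phi\|_{L^2}\le C\kappa^{-2}$. The local boundedness estimate for subsolutions, applied to $|\phi|$ extended by zero, gives the bound in $L^\infty$.
\end{proof}

We next split the tail of $v$ into positive pieces. Put $L=\frac12\log\kappa$ and $D_L=D\setminus\bigcup_j\{t_j\le L\}$. By \eqref{proj},
\[
\tfrac12Q(L)\le s_jv\le2Q(L)\ \text{ on }\{t_j=L\},\qquad v^4\le C\kappa^{-2}\ \text{ in }D_L .
\]
Let $w_j\in H^1(D_L)$ solve $-\Delta w_j+(1-v^4)w_j=0$, with $w_j=s_jv$ on $\{t_j=L\}$ and $w_j=0$ on the rest of $\partial D_L$. By the maximum principle and uniqueness,
\begin{equation}\label{dec}
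w_j\ge0,\qquad v=\sum_js_jw_j\quad\text{in }D_L .
\end{equation}

Fix $\chi\in C_c^\infty(\Hy)$, independent of $\kappa$ and $\xi$, with $0\le\chi\le1$ and $\chi=1$ wherever some $t_j\le3R$. On a fixed compact neighborhood of its support we have $t_j\le C\kappa$. The function $e^{-(1-1/\kappa)t_j}$ is a supersolution of the equation for $w_j$. Comparison, followed by gradient estimates up to $\partial D$, gives
\begin{equation}\label{decay}
|v|+|\nabla v|\le C\sum_je^{-t_j}\ \text{ in }D\cap\operatorname{supp}\chi,\qquad
0\le-\partial_\nu w_j\le Ce^{-t_j}\ \text{ on }\partial D\cap\operatorname{supp}\chi .
\end{equation}
In the discs $\{t_j\le L\}$, the first bound follows from \eqref{proj}.

\subsection{Estimates of the forces}\label{sec42}

Let $G=(-\Delta+1)^{-1}$ on the whole rescaled plane. Its kernel is a positive function $\Gamma(t)$ of the distance. The value $\Gamma(1)$ converges to its Euclidean counterpart as $\kappa\to\infty$. On $[t_0,\infty)$, the function $e^{-t}$ is a supersolution and $e^{-(1+1/t_0+1/\kappa)t}$ is a subsolution. Comparison gives
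\begin{equation}\label{G}
1\le-\frac{\Gamma'(t)}{\Gamma(t)}\le1+\frac1t+\frac1\kappa,\qquad\text{and hence}\qquad
\frac{c_0}{t}\,e^{-t}\le\Gamma(t)\le Ce^{-t}\quad\text{for }1\le t\le C\kappa .
\end{equation}

Let $f_j$ be the restriction of $f$ to $\{t_j<R/2\}$, extended by zero. By \eqref{proj} and \eqref{decay},
\begin{equation}\label{fj}
|f_j|\le Ce^{-5t_j},\qquad f_j\to s_jQ^5\ \text{ locally uniformly in normal coordinates at }\xi_j .
\end{equation}
Put $M=\int_{\R^2}Q^5e^{y_1}\,dy>0$.

\begin{lemma}\label{far}
At points with $\frac34R\le t_j\le C\kappa$, we have
\[
\nabla Gf_j=-s_j\,\Gamma(t_j)\big(M\,\nabla t_j+o(1)\big).
\]
\end{lemma}

\begin{proof}
Let $y$ be such a point, and let $\hat y$ be its direction seen from $\xi_j$. For $y'\in\operatorname{supp}f_j$, let $t$ be the rescaled distance from $y$ to $y'$. Then $t\ge R/4$, and \eqref{G} gives $|\Gamma'(t)|\le2e^{2t_j(y')}\,\Gamma(t_j(y))$. If $y'$ stays bounded in normal coordinates at $\xi_j$, then
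\[
t=t_j(y)-y'\cdot\hat y+o(1),\qquad\nabla_yt=\nabla t_j(y)+o(1).
\]
So $\Gamma'(t)=-\Gamma(t_j(y))\big(e^{y'\cdot\hat y}+o(1)\big)$ by \eqref{G}. The lemma follows from \eqref{fj} and dominated convergence.
\end{proof}

The next proposition says that each spike feels one force along each of its members. Only the directions and exponential rates of these forces will matter.

\begin{proposition}\label{force}
For large $\kappa$ there are continuous functions $\Phi:\mathcal O\to\R^{2k}$ and $A_c:\mathcal O\to(0,\infty)$ such that $\Phi(\xi)=0$ implies $\beta=0$, and
\begin{gather}
\Phi=\sum_c(\operatorname{sign}\omega_c^0)\,A_c\,\nabla g_c+o\Big(\sum_cA_c\Big),\label{Phi}\\
\log A_c=-\kappa\,\mu_c\,g_c+O(\log\kappa).\label{Ac}
\end{gather}
\end{proposition}

\begin{proof}
Let $X_{ib}$ be the Killing field of translation along the $b$-th coordinate axis through $\xi_i$, with $|X_{ib}(\xi_i)|=1$. It is uniformly bounded on $\operatorname{supp}\chi$, and it tends to $\partial_b$ in normal coordinates. Define
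\[
\Phi_{ib}=\sum_a\beta_{ia}\int Z_{ia}\,X_{ib}v .
\]
The matrix $\big(\int Z_{ia}X_{ib}v\big)_{a,b}$ tends to a nonzero multiple of the identity. So $\Phi=0$ implies $\beta=0$.

Fix $i$ and $b$, and write $X=X_{ib}$. Since $\operatorname{div}X=0$, the integral of $v^5Xv$ over $\{t_i<R/2\}$ is a boundary term. By \eqref{decay},
\[
\Phi_{ib}=\int f_i\,Xv+O(\kappa e^{-3R}).
\]
Extend $v$ by zero outside $D$. In the sense of distributions,
\[
(-\Delta+1)(\chi v)=\sum_{j=1}^kf_j+\chi\,\partial_\nu v\,ds+f_0,
\]
where $ds$ is arc length on $\partial D$. The remainder $f_0$ has compact support, and $|f_0|\le Ce^{-5R/2}$ by \eqref{decay}. Hence $|\nabla Gf_0|\le Ce^{-5R/2}$.

The kernel of $G$ is invariant under the flow of $X$, so the operator $XG$ is antisymmetric. In particular $\int f_i\,XGf_i=0$. We obtain
\begin{equation}\label{master}
\Phi_{ib}=\sum_{j\ne i}\int f_i\,XGf_j-\int_{\partial D}\chi\,\partial_\nu v\;XGf_i\,ds+O(e^{-5R/2}).
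\end{equation}

\medskip
\noindent{\bf Step 1.} We estimate the forces between spikes.

Let $j\neq i$. Lemma \ref{far} applies on the support of $f_i$. Using dominated convergence once more, as in its proof, we get
\[
\int f_i\,XGf_j=-s_is_jM^2\,\Gamma\big(t_j(\xi_i)\big)\big(\langle X,\nabla t_j\rangle(\xi_i)+o(1)\big).
\]
If $i$ and $j$ are joined by a bar $c$, set $A_c=M^2\Gamma(\kappa g_c)$. Then \eqref{Ac} follows from \eqref{G}. Also $-s_is_j=\operatorname{sign}\omega^0_c$, and $\langle X,\nabla t_j\rangle(\xi_i)$ is the component $(\nabla g_c)_{ib}$. If $i$ and $j$ are not joined, the term is $O(e^{-(2+\varsigma)R})$ by \eqref{O}.

\medskip
\noindent{\bf Step 2.} We estimate the force from the boundary.

Insert \eqref{dec} into the boundary integral in \eqref{master}. Lemma \ref{far} applies on $\partial D\cap\operatorname{supp}\chi$, which has length $O(\kappa)$. By \eqref{O} and \eqref{decay}, the term containing $w_j$ is $O(\kappa e^{-(2+\varsigma)R})$, unless $j=i$ and $\xi_i$ carries a strut $c$. In that case the term equals
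\begin{equation}\label{wall}
-\int_{\partial D}\chi\,|\partial_\nu w_i|\,\Gamma(t_i)\big(M\langle X,\nabla t_i\rangle+o(1)\big)\,ds .
\end{equation}
We set
\[
A_c=M\int_{\partial D}\chi\,|\partial_\nu w_i|\,\Gamma(t_i)\,ds,\qquad t_*=\kappa\,\delta(\xi_i).
\]
The function $A_c$ is continuous in $\xi$, by elliptic estimates and the uniqueness of $w_i$. By \eqref{decay}, $A_c\le C\kappa e^{-2t_*}$.

For the lower bound, note that the annulus $\{L<t_i<t_*\}$ lies in $D_L$. There $\Gamma(t_i)-\Gamma(t_*)$ is a nonnegative subsolution of the equation for $w_i$. Comparing boundary values gives
\[
w_i\ge\kappa^{-1}\big(\Gamma(t_i)-\Gamma(t_*)\big)\quad\text{in the annulus}.
\]
Let $z_*$ be the point of $\partial D$ nearest to $\xi_i$. By \eqref{G}, $w_i\ge\kappa^{-1}\Gamma(t_*)$ at the point of the strut at rescaled distance $1$ from $z_*$. Near $z_*$ the rescaled domain converges smoothly to a half-plane, so Harnack's inequality and Hopf's lemma hold with uniform constants. They give $|\partial_\nu w_i|\ge c_0\kappa^{-1}\Gamma(t_*)$ on an arc of length $1$ around $z_*$. Hence $A_c\ge c_0\kappa^{-3}e^{-2t_*}$. This proves \eqref{Ac} for struts.

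Now fix any $\eta>0$. The nearest point is unique and $\mathcal O$ is compact. So there is $\eta'>0$ such that $t_i\ge t_*+\eta'\kappa$ at all $y\in\partial D$ with $\dist(y,z_*)\ge\eta$. These points contribute $o(A_c)$ to \eqref{wall} and to $A_c$. Since $X$ is a Killing field, $\langle X,\nabla t_i\rangle(y)$ is the $b$-th component of the direction of $y$ seen from $\xi_i$. For $y=z_*$ this equals $-(\nabla g_c)_{ib}$. As $\eta$ is arbitrary, \eqref{wall} equals $A_c\big((\nabla g_c)_{ib}+o(1)\big)$. Recall that $\omega_c^0>0$ for struts.

\medskip
\noindent{\bf Step 3.} We collect the errors.

All the remaining terms in \eqref{master} are $O(\kappa e^{-(2+\varsigma)R})$. By \eqref{O} and \eqref{Ac}, every $A_c$ is at least $\kappa^{-C}e^{-(2+\varsigma/2)R}$. This proves \eqref{Phi}.
\end{proof}

\subsection{Proofs of the main results}\label{sec43}

\begin{proof}[\bf Conclusion of the proof of Theorem \ref{T2}]
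For $(\xi,\omega)$ near $(\xi^0,\omega^0)$, define
\[
E(\xi)=\frac{\Phi-\sum_c(\operatorname{sign}\omega_c^0)A_c\nabla g_c}{\sum_cA_c},\qquad
e_c(\xi,\omega)=-\frac1{\kappa\mu_c}\log\frac{A_c(\xi)}{|\omega_c|}-g_c(\xi).
\]
These functions are continuous. By Proposition \ref{force}, they tend to zero uniformly as $\kappa\to\infty$.

Let $\mathcal F$ be the map \eqref{F} of the network $(\xi^0,\omega^0)$. By Lemma \ref{inv}, its Brouwer degree is $\pm1$ on every small ball around $(\xi^0,\omega^0,1)$. So for large $\kappa$, the perturbed map
\[
\mathcal F(\xi,\omega,\tau)+\Big(E(\xi)\sum_c|\omega_c|,\ \big(e_c(\xi,\omega)\big)_c,\ 0\Big)
\]
has a zero $(\xi,\omega,\tau)$, which can be chosen to tend to $(\xi^0,\omega^0,1)$.

Since $\mu_cg_c(\xi^0)=2r$, the second group of equations says that $A_c=e^{-2\tau R}|\omega_c|$ for all $c$. The first group then gives
\[
\Phi(\xi)=e^{-2\tau R}\Big(\sum_c\omega_c\nabla g_c(\xi)+E(\xi)\sum_c|\omega_c|\Big)=0 .
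\]
Hence $\beta=0$, and $v$ solves \eqref{Hk}. For $\kappa^2=m^2-\frac14$, the function $v_m=\kappa^{1/2}v$ solves \eqref{H}, and Lemma \ref{lift} gives the solution $\bu_m$. The shape of $v_m$ follows from \eqref{proj}. By \eqref{en} and \eqref{proj},
\[
J(\bu_m)=\frac{2\pi\kappa}3\,\|v\|_{H^1}^2=\frac{2\pi\kappa}3\Big(k\int_{\R^2}Q^6+o(1)\Big).\qedhere
\]
\end{proof}

\begin{proof}[\bf Conclusion of the proof of Theorem \ref{T1}]
Clearly (iii) implies (ii), and (ii) implies (i) by Lemma \ref{poh}. Assume (i). We first find solutions of the form \eqref{ansatz} for $d=2$, with energy tending to infinity.

\medskip
\noindent{\bf Case 1:} $\overline\Omega$ meets the axis. Then Theorem \ref{T2} provides them.

\medskip
\noindent{\bf Case 2:} $\overline\Omega$ does not meet the axis. Then $D$ is relatively compact in $\Hy$, and the embedding $H_0^1(D)\subset L^6(D)$ is compact. So, in the original hyperbolic metric,
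\[
S_\kappa=\min\Big\{\int_D\big(|\nabla v|^2+\kappa^2v^2\big):\ v\in H_0^1(D),\ \int_Dv^6=1\Big\}
\]
is attained, and $S_\kappa\to\infty$ as $\kappa\to\infty$. A multiple of a minimizer solves \eqref{H}. By Lemma \ref{lift}, it gives a solution with energy $\frac{2\pi}3S_\kappa^{3/2}$.

\medskip
In both cases $u_1$ and $u_2$ are linearly independent. For general $d\ge2$, choose orthonormal vectors $\mathbf e,\mathbf e'\in\R^d$ such that no entry of $\mathbf e$ is zero. Then $u_1\mathbf e+u_2\mathbf e'$ is a nontrivial, nonsynchronized solution of \eqref{S} with the same energy. This proves (iii).
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C1}]
Note that $\int_{\partial\Omega}x\cdot\nu=3|\Omega|>0$. So if $x\cdot\nu\ge0$ on $\partial\Omega$, then $X=x$ satisfies \eqref{css}, and Lemma \ref{poh} applies.

Conversely, suppose that some $X$ satisfies \eqref{css}. Average it over the compact group generated by the rotations about the axis and the reflection in $x_3=0$. The average still satisfies \eqref{css}, and it has the form $\lambda x+\lambda'e_3\times x$. The second term is tangent to $\partial\Omega$. Hence $\lambda>0$ and $x\cdot\nu\ge0$ on $\partial\Omega$. Thus, if $x\cdot\nu<0$ somewhere, then $\Omega$ is not conformally star-shaped, and Theorem \ref{T1} applies.
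\end{proof}

\end{document}
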